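# The Gieseker chamber on projective space in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Altavilla, Bertram, Mu and Petković for every $n$ and every Hilbert polynomial: for each sufficiently large parameter, Euler stability on $\mathbb P^n$ equals Gieseker stability. To do so, we construct the family of stability conditions on $\mathbb P^n$ conjectured by Chunyi Li and show that an entire region of it is one Gieseker chamber. It follows that a Gieseker chamber exists on every smooth projective variety.

## 1. Introduction

We work over $\mathbb C$, and write $P_F$ for the Hilbert polynomial of $F\in D^b(\mathbb P^n)$. The *Euler stability condition* $\sigma_t$ has heart and central charge
$$\mathcal A_t=\langle \mathcal O(-m-n)[n],\dots,\mathcal O(-m)\rangle,\quad m=\lceil t\rceil,\qquad Z_t(F)=P_F'(t)+iP_F(t).$$
Altavilla, Bertram, Mu and Petković conjectured that, for a fixed class and large $t$, it coincides with Gieseker stability (see [Mu, §1]).

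### Previous results

- For $n=2$ the conjecture follows from the description of walls in [ABCH].
- Mu [Mu, Theorem 1.1] studies one-dimensional classes on $\mathbb P^3$ in a family $\sigma_{t,u}$ extending $\sigma_t$. He proves the comparison for $u>u_E$, where $u_E$ depends on $t$ and on the object $E$. He leaves boundedness of walls and the conjecture open.
- On threefolds, further asymptotic comparisons and bounds on walls appear in [JM, JMM, Pr, JLMM, BeM].
- In arbitrary dimension, Xu [Xu, Theorem 1.1] treats rays in the family constructed in [Li2, L+]. He proves that an object is semistable *along the whole tail of a ray* if and only if it is a Gieseker semistable sheaf. He notes that the comparison at a single large radius is stronger, and defers it to a sequel.

### New results

Fix an integer-valued polynomial $P$ of degree $d\le n$ with positive leading coefficient. Let $v\in K(\mathbb P^n)$ be its class.

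**Theorem A.** *There is $t_0$ such that, for each $t\ge t_0$, the $\sigma_t$-(semi)stable objects of $\mathcal A_t$ of class $v$ are exactly the Gieseker (semi)stable sheaves of class $v$.*

Thus every Gieseker–Simpson moduli space on $\mathbb P^n$ is a whole King moduli space of the Beilinson quiver with relations.

We view a class $F$ as a linear form on polynomials of degree $\le n$, by $F(X^k)=k!\,\mathrm{ch}_k(F)\in\mathbb Z$. So $\mathcal O(a)$ is evaluation at $a$. Call $W\in\mathbb C[X]$ *admissible* if it has degree $n$ and all its roots lie in the open upper half-plane. We always equip such a $W$ with a continuous branch of $\arg W$ on $\mathbb R$. This function is increasing.

**Theorem B.** *There is a continuous family of stability conditions $\sigma_W$ on $\mathbb P^n$, indexed by the admissible $W$, with central charge $F\mapsto F(W)$. The sheaves $\mathcal O(k)$ and $\mathcal O_p$ are semistable, of phases $\arg W(k)/\pi$ and $\arg W(+\infty)/\pi$.*

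This gives the family predicted for $\mathbb P^n$ by [Li1, Conjecture 1.1], which was known for $n\le3$.

Put $\mathrm{Conf}_j=\{x_1<\dots<x_j\}\subset\mathbb R^j$ and $B_x=\prod(X-x_i)$. Write $x\setminus i$ for $x$ with its $i$-th entry omitted, and $\mathcal P_W$ for the slicing of $\sigma_W$. If
$$\arg W(x_i)=\pi(\phi-n+i)\qquad(1\le i\le n),\tag{1}$$
then $\mathcal P_W(\phi)$ depends only on $x$ (Lemma 4.1). Call this category $\mathcal C_x$.

**Theorem C.** *Let $d\ge1$. There is $T$ with the following property. If $x\in\mathrm{Conf}_n$, $v(B_x)=0$ and $x_1,\dots,x_{n-1}<-T$, then the objects of $\mathcal C_x$ of class $v$ are exactly the Gieseker semistable sheaves of class $v$. The Jordan–Hölder filtrations in the two senses agree.*

**Corollary D.** *Let $V\subset\mathbb P^n$ be smooth and projective, $d\ge1$, and $\pi-\pi/n<\theta<\pi$. Let $\sigma_{r,\theta,V}$ be the restriction to $V$ of Li's stability condition with charge $-\int e^{-wH}\mathrm{ch}$, $w=re^{i\theta}$, as in [Xu]. For each sufficiently large $r$, the (semi)stable objects of its heart with Hilbert polynomial $P$ are exactly the Gieseker (semi)stable sheaves with that polynomial.*

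These thresholds are not explicit. In Mu's setting we get an explicit one, which makes his theorem uniform in $E$ and $t$ and bounds all his walls.

**Corollary E.** *Let $n=3$ and $P=et+\chi$. If $(t+\chi/e)^2+u^2\ge 4e^2/3$, then the $\sigma_{t,u}$-(semi)stable objects of class $v$ in Mu's heart $\mathcal B_t$ are exactly the Gieseker (semi)stable sheaves of class $v$.*

The root coordinates $x$, and descent from powers of an elliptic curve, are due to Li [Li1, Li2]. The positivity in Lemma 3.2 builds on [BM, Liu]. Following a class and passing to Jordan–Hölder factors is a technique of [Ma, BMS]. The new ingredients are the uniform support estimate of §3 and the induction on the number of roots in §5.

## 2. Quoted results

All stability conditions have the support property. We use three standard facts [Br]: extreme phases vary continuously; stability is open; and a stability condition deforms over a ball of central charges whose radius depends only on its support constant.

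In particular, *$\mathcal P(0)$ is constant along a path on which $\operatorname{Im}Z$ is constant*. Indeed, membership is a closed condition, and it is open because the stable factors remain stable with real charge.

Let $C$ be an elliptic curve with origin $o$, and let $H_i$ be the fibre classes on $C^n$. A multi-affine polynomial $Z(z_1,\dots,z_n)$ defines a central charge on $C^n$ by
$$\Big(\prod_{i\in I}z_i\Big)(F)=\int \mathrm{ch}(F)\prod_{i\notin I}H_i .$$
Let $\mathrm{Stab}(C^n)$ refer to this lattice of rank $2^n$.

**(Q1)** $\mathrm{Stab}(C^n)$ contains a point with charge $-\prod_k(z_k-i)$. At every point of $\mathrm{Stab}(C^n)$, the skyscraper sheaves are stable of one phase. This phase and the charge determine the point. ([Liu, FLZ, LMPSZ]; see [Li2, Theorems 5.1, 5.2].)

**(Q2)** Translations and $\mathrm{Pic}^0(C^n)$ act trivially on $\mathrm{Stab}(C^n)$ [Po, Theorem 3.5.1].

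**(Q3)** Let $f:Y\to Y'$ be a finite morphism of smooth projective varieties. A stability condition on $Y'$ with $f_*\mathcal O_Y\otimes\mathcal P(\phi)\subset\mathcal P(\ge\phi)$ for all $\phi$ induces one on $Y$, with slices $\{G:f_*G\in\mathcal P(\phi)\}$. If $f$ is surjective, a stability condition on $Y$ with $f^*f_*\mathcal P(\phi)\subset\mathcal P(\le\phi)$ for all $\phi$ induces one on $Y'$, with slices $\{G:f^*G\in\mathcal P(\phi)\}$. ([Po, Corollary 2.2.2], [Li2, Proposition 3.4].)

**(Q4)** A bounded t-structure on $D^b(Y)$ with Noetherian heart induces one on $D^b(Y\times C)$, again with Noetherian heart. It is given by
$$D^{[a,b]}=\{F: p_*(F(ko))\in D^{[a,b]}\text{ for }k\gg0\},$$
where $p$ is the projection to $Y$. It is invariant under twisting by line bundles on $C$. The heart $\mathcal P(0,1]$ is Noetherian if the charge takes values in $\mathbb Q(i)$. ([AP], [Po, Theorem 3.3.6].)

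**(Q5)** Let $\varpi:C^n\to\mathbb P^n$ be the quotient by $\Gamma=(\mathbb Z/2)^n\rtimes S_n$, so that $\varpi^*\mathcal O(1)$ has multidegree $(2,\dots,2)$. Then $\varpi^*\varpi_*F$ is an iterated extension of objects $\gamma^*F\otimes L^{-1}$, where $\gamma\in\Gamma$ and $L$ is an exterior product of line bundles of nonnegative degree [Li2, §§4, 6].

## 3. Proof of Theorem B

Let $\sigma=(Z,\mathcal P)\in\mathrm{Stab}(C^n)$. Write $C^n=C^{n-1}\times C$ and $Z=z_nZ_1+Z_0$. Let $\iota=\iota_a$ be the inclusion of the fibre over $a\in C$. Then
$$Z(F)=Z_1(p_*F)+Z_0(\iota^*F).$$

**Lemma 3.1** (compare [Li2, Lemma 2.3]). *If $F\in\mathcal P(\phi)$, then $\iota_*\iota^*F\in\mathcal P[\phi,\phi+1]$ and $F(-a)\in\mathcal P[\phi-1,\phi]$.*

*Proof.* By (Q2), each Harder–Narasimhan (HN) factor $G$ of $\iota_*\iota^*F$ is invariant under $\mathrm{Pic}^0(C)$. So $G$ is supported on finitely many fibres, and $G(a)\cong G$.

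Use the triangle $F(-a)\to F\to\iota_*\iota^*F$. The first HN factor maps nontrivially to $F$ or $F[1]$. The last receives a nonzero map from $F$ or $F[1]$. This proves the first claim, and the triangle gives the second. ∎

By (Q3), the categories $\mathcal P_1(\phi)=\{G:\iota_*G\in\mathcal P(\phi)\}$ define a point of $\mathrm{Stab}(C^{n-1})$ with charge $Z_1$. It is independent of $a$ by (Q2), and $\iota_a^*\mathcal P(\phi)\subset\mathcal P_1[\phi,\phi+1]$.

**Lemma 3.2.** *Suppose $Z$ has coefficients in $\mathbb Q(i)$ and $\kappa>0$ satisfies*
$$\operatorname{Im}\big(e^{-i\pi\psi}Z_0(G)\big)\le-\kappa\|G\|\quad\text{for all }\psi\text{ and all }G\in\mathcal P_1(\psi).\tag{2}$$
*Then $\kappa\|\iota^*F\|\le|Z(F)|$ for every $\sigma$-semistable $F$.*

*Proof.* Dividing $Z$ by $Z(F)$ and $\kappa$ by $|Z(F)|$, we may assume $F\in\mathcal P(0)$. Call $\psi$ *rational* if $e^{i\pi\psi}\in\mathbb R\cdot\mathbb Q(i)$. For such $\psi$, (Q4) applied to $\mathcal P_1(\psi-1,\psi]$ gives a t-structure $(D^{>\psi},D^{\le\psi})$ on $C^n$. Write $\mathcal H^k$ for cohomology with respect to either t-structure. The functor $\iota_*$ is t-exact and conservative.

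For $H$ in the heart, let $s_a:H(-a)\to H$ be the natural map. The objects $(\ker s_a)(a)\subset H$ are supported on distinct fibres, so their sum is direct. By Noetherianity, almost all of them vanish.

Suppose moreover that every $s_a$ is surjective. Then $\iota_a^*H=0$ for almost all $a$, so $H$ is supported on finitely many fibres. Some product of the $s_a$ is then both zero and surjective, so $H=0$.

For any object $K$, the long exact sequence of $K(-a)\to K\to\iota_*\iota_a^*K$ therefore gives:

1. If $\mathcal H^k(\iota_a^*K)=0$ for all $a$, then $\mathcal H^k(K)=0$.
2. If $\mathcal H^k(K)=0$, then $\mathcal H^k(\iota_a^*K)=0$ for almost all $a$.

The first statement gives $\mathcal P(>\psi)\subset D^{>\psi}$ and $\mathcal P(\le\psi-1)\subset D^{\le\psi}$. Taking orthogonals, $D^{\le\psi}\subset\mathcal P(\le\psi)$ and $D^{>\psi}\subset\mathcal P(>\psi-1)$. Hence, for rational $\psi\in[0,1]$, the truncation triangle $F_{>\psi}\to F\to F_{\le\psi}$ satisfies
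$$F_{>\psi}\in\mathcal P(-1,0].\tag{3}$$
Also $F_{>1}=0$ and $F_{>-1}=F$.

There are only countably many rational $\psi$. By the second statement, we can choose $a$ so that $\iota_a^*$ sends all the truncation triangles of $F$ to those of $\iota_a^*F$. Let $1=\psi_1>\dots>\psi_N=0$ consist of $0$, $1$ and the HN phases of $\iota_a^*F$. These are rational. Put $\psi_{N+1}=-1$.

Let $F_j$ be the cone of $F_{>\psi_j}\to F_{>\psi_{j+1}}$. Then $F_j\in D^{>\psi_j-1}\cap D^{\le\psi_j}$. The class of $\iota_a^*F_j$ is that of the HN factor $G_j\in\mathcal P_1(\psi_j)$ of $\iota_a^*F$, which may be zero.

For $k\gg0$, the object $p_*(F_j(ko))$ lies in $\mathcal P_1(\psi_j-1,\psi_j]$ and has class $[p_*F_j]+k[G_j]$. So $\operatorname{Im}(e^{-i\pi\psi_j}Z_1(p_*F_j))\le0$. Writing $Z(F_j)=\xi_j+i\eta_j$ and using (2), we get
$$\kappa\|G_j\|\le \xi_j\sin\pi\psi_j-\eta_j\cos\pi\psi_j.\tag{4}$$

By (3), the partial sums $\eta_1+\dots+\eta_j$ are $\le0$, and the total is $0$. So (4) forces $G_1=G_N=0$ and $\eta_1=\eta_N=0$. Then $\xi_1\ge0$ by (3). Also $\xi_N\ge0$, because $Z(F_N)$ is the $Z_1$-charge of an object of $\mathcal P_1(-1,0]$.

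Divide (4) by $\sin\pi\psi_j$ and sum over $1<j<N$. Since $\cot\pi\psi_j$ increases with $j$, summation by parts gives $\sum\eta_j\cot\pi\psi_j\ge0$. Hence $\kappa\sum\|G_j\|\le Z(F)$. ∎

Let $\mathbf H$ be the open lower half-plane and $\overline{\mathbf H}$ its closure in $\mathbb P^1$. Let $U_n$ be the open set of multi-affine polynomials that have no zero on $\overline{\mathbf H}{}^n$, viewed as sections of $\mathcal O(1,\dots,1)$. Identifying $\overline{\mathbf H}$ with the unit disc and scaling the variables retracts $U_n$ onto $\mathbb C^*$. So $U_n$ is connected.

**Proposition 3.3.** *Every $Z\in U_n$ is the charge of a point of $\mathrm{Stab}(C^n)$.*

By (Q1) the point is unique up to even shifts, so these points form a covering space of $U_n$.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $Z=z_nZ_1+Z_0\in U_n$, so that $Z_1\in U_{n-1}$. We first show that
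$$\operatorname{Im}\big(Z_0(G)/Z_1(G)\big)\le0\tag{5}$$
whenever $G$ is semistable for $Z_1$. For $n=1$ this is clear. Let $n\ge2$, and rotate so that $G$ has phase $0$.

Write an element of $U_m$, $m\geq1$, as $g+if$, where $g,f$ have real coefficients. The function $(g-if)/(g+if)$ is holomorphic on $\overline{\mathbf H}{}^m$ and has modulus one at real points. It is nonconstant, as one sees on the diagonal. So its modulus is less than one on $\mathbf H^m$. Equivalently, $f\ne0$ and $\operatorname{Im}(g/f)>0$ there.

Apply this to $Z$ and $Z_1$, writing $Z_k=g_k+if_k$. On $\mathbf H^{n-1}$ we get $\operatorname{Im}(Z_1/f_1)>0$. We also get $\operatorname{Im}(-f_0/f_1)\ge0$, because $z_nf_1+f_0$ has no zero on $\mathbf H^n$. Hence $Z_1-\tau f_0$ has no zero on $\mathbf H^{n-1}$ for any $\tau\ge0$.

This remains true after any small perturbation of $Z_1$. A boundary zero could be moved inside by such a perturbation, so $Z_1-\tau f_0\in U_{n-1}$. The imaginary part is constant along this ray, so $G$ keeps phase $0$. Thus $Z_1(G)-\tau f_0(G)>0$ for all $\tau\ge0$, which proves (5).

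Now let $K\subset U_n$ be compact. There is $\kappa>0$ such that changing $Z_0$ by a polynomial of dual norm $\le\kappa$ keeps any $Z\in K$ inside $U_n$. Applying (5) to these perturbations gives (2), uniformly on $K$.

Apply Lemma 3.2 to each of the $n$ factors. It bounds every coordinate of a semistable class $F$, except $\mathrm{ch}_n$, by a constant times $|Z(F)|$. The coefficient of $z_1\cdots z_n$ in $Z$ is nonzero, so $\mathrm{ch}_n$ is bounded in the same way. This gives a uniform support constant for rational charges in $K$. By openness of stability, it holds for all charges in the interior of $K$.

The set of realized charges is therefore closed in $U_n$, as well as open. It is nonempty by (Q1). ∎

*Proof of Theorem B.* Given an admissible $W$, let $Z$ be the symmetric multi-affine polynomial with $Z(2X,\dots,2X)=W(X)$. By the Grace–Walsh–Szegő theorem, $Z\in U_n$. The corresponding stability conditions are $\Gamma$-invariant by (Q1). By (Q5), Lemma 3.1 and (Q3), they descend to $\mathbb P^n$ with charge $F\mapsto F(W)$. The descent is continuous because $\varpi^*$ preserves HN filtrations.

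An exterior product of line bundles and skyscraper sheaves on $C^n$ is the image of a skyscraper sheaf under autoequivalences of the factors. These act on $\mathrm{Stab}(C^n)$, so such a product is stable by (Q1).

By Lemma 3.1, raising one degree by $1$, or replacing one line bundle by a skyscraper sheaf, raises the phase by an amount in $[0,1]$. Along the corresponding real segment or ray, $\arg Z$ increases by an amount in $(0,\pi)$. So all these phases are given by one continuous branch of $\arg Z/\pi$. Choose the even shift matching the branch of $\arg W$. ∎

## 4. Semistable classes and sliding

Let $\Lambda_j$ be the lattice of linear forms on $\mathbb R[X]_{\le j}$ that are integral on monomials. A *system of order $j$* assigns to each $x\in\mathrm{Conf}_j$ a set $S(x)\subset\Lambda_j\setminus\{0\}$ satisfying the following conditions. Here a class is *decomposable at $x$* if it is a sum of at least two elements of $S(x)$.

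- **(S1)** If $F\in S(x)$, then $F(B_x)=0$ and $F(B_{x\setminus i})\ge0$ for all $i$.
- **(S2)** For each $F$, the set $\{x:F\in S(x)\}$ is closed.
- **(S3)** If $F\in S(x)$ is indecomposable, then $F\in S(x')$ for all $x'$ near $x$ with $F(B_{x'})=0$.

The polynomials $B_x$ and $B_{x\setminus i}$ form a basis of $\mathbb R[X]_{\le j}$. So (S1) places $S(x)$ in a simplicial cone varying continuously with $x$. This implies:

- **(S4)** Each position has a neighbourhood $U$ and a linear form $\mu$ with $\mu(F)\ge\|F\|$ for all $x\in U$ and $F\in S(x)$.

In particular, every element of $S(x)$ is a sum of indecomposables, and a given class has only finitely many summands over $U$.

**Lemma 4.1.** *The category $\mathcal C_x$ is well defined. The sets $S_n(x)$ of classes of its nonzero objects form a system of order $n$.*

*Proof.* Condition (1) says that a positive multiple of $e^{-i\pi\phi}W$ equals
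$$\beta B_x+\sum_k c_kB_{x\setminus k}+iB_x,\qquad \beta\in\mathbb R,\quad c_k>0,$$
with argument $0$ at $x_n$. All such polynomials are admissible, since their roots satisfy $\sum c_k/(X-x_k)=-\beta-i$. They form a convex set with constant imaginary part, so they have the same slice $\mathcal P(0)$. The real part of the charge is positive on nonzero objects of this slice for all $c_k>0$. This gives (S1).

An object of indecomposable class is stable, which gives (S3).

For (S2), let $x_\nu\to x$ and let $F_\nu\in\mathcal C_{x_\nu}$ have a fixed class. Their HN factors for $B_x'+iB_x$ have phases tending to $0$. Hence they have bounded mass, and their classes lie in a finite set. So their phases are $0$ for large $\nu$. ∎

We now send a root to $-\infty$. Let $S_j$ be a system of order $j\ge2$, and let $x\in\mathrm{Conf}_{j-1}$.

- Let $S_j^\infty(x)\subset\Lambda_j$ consist of the $F$ lying in $S_j(p_\nu,x_\nu)$ for some sequences $p_\nu\to-\infty$ and $x_\nu\to x$.
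- Let $S_{j-1}(x)\subset\Lambda_{j-1}$ consist of the classes that are restrictions of elements of $S_j^\infty(x_\nu)$ for some sequence $x_\nu\to x$.

**Lemma 4.2.** *$S_j^\infty$ satisfies (S1)–(S4), and $F(XB_x)\le0$ for $F\in S_j^\infty(x)$. Property (S4) also holds for $S_j$ near each $(-\infty,x)$. Finally, $S_{j-1}$ is a system of order $j-1$.*

*Proof.* Put $\epsilon=-1/p$. For $p<0$ and $F\in S_j(p,x)$, (S1) gives
$$F((1+\epsilon X)B_x)=0,\qquad F(-XB_x)\ge0,\qquad F((1+\epsilon X)B_{x\setminus i})\ge0 .$$
These $j+1$ polynomials remain a basis at $\epsilon=0$. This gives (S1), the inequality, and both assertions about (S4). Property (S2) is clear.

An element $F\in S_j^\infty(x)$ has nonzero restriction to $\Lambda_{j-1}$. Otherwise $F(B_{p_\nu,x_\nu})=0$ would force $F=0$. Hence some $F(B_{x\setminus i})$ is nonzero. So, near $(0,x)$, the locus $F((1+\epsilon X)B_{x'})=0$ is the graph of $x'_i$ over a box in the other variables.

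Suppose $F$ is indecomposable in $S_j^\infty(x)$. By (S4), it is not decomposable at any nearby point with $\epsilon>0$. The part of the graph with $\epsilon>0$ is connected. The subset where $F\in S_j$ is nonempty, closed by (S2) and open by (S3), so it is everything. Letting $\epsilon\to0$ proves (S3) for $S_j^\infty$.

For $S_{j-1}$, properties (S1) and (S2) are now clear. Let $\bar F\in S_{j-1}(x)$ be indecomposable. By (S2) and (S4), it is not decomposable near $x$. So none of its lifts is decomposable in $S_j^\infty$ near $x$. Apply the same open-and-closed argument to one lift, on a connected neighbourhood of $x$ in $\{\bar F(B_{x'})=0\}$. This proves (S3). ∎

Starting from $S_n$, we obtain systems $S_n,\dots,S_1$.

**Sliding.** Let $S$ be $S_j$ or $S_{j+1}^\infty$. Write positions as $(z,q)$, with $z\in\mathrm{Conf}_{j-1}$. Let $z$ follow a piecewise linear path with all coordinates nondecreasing, or all nonincreasing.

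Given $G\in S(z,q)$, decompose it into indecomposables and replace it by a summand with $G(B_z)>0$. By (S2) and (S3), this class stays in $S(z,q)$ as $z$ moves, with $q=G(XB_z)/G(B_z)$, until it becomes decomposable. At such a *break* we again choose an indecomposable summand and continue. Since
$$\partial q/\partial z_i=-G\big((X-q)B_{z\setminus i}\big)/G(B_z)\le0,$$
the coordinate $q$ moves monotonically, opposite to $z$.

Suppose our choices keep $G(B_z)>0$, and keep $q$ bounded and bounded away from $z$. Then the process reaches the end of the path after finitely many breaks. Indeed, the positions of infinitely many successive breaks would converge by monotonicity. Near the limit, each break would lower the positive form $\mu$ of (S4) by a definite amount. By Lemma 4.2, the same holds for $S_j$ when $z_1\to-\infty$.

## 5. Comparison with a fixed class

Assume $d\ge1$ and put $c=n-d$. Then $v(X^k)=0$ for $k<c$, and $v(X^c)>0$.

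Choose $T_0\geq1$ so that, for $c\le k\le n$ and $y\in(-\infty,-T_0]^k$, the number $v(B_y)$ is within a factor $2$ of $v(X^c)e_{k-c}(-y)>0$. Here $e_l$ is the elementary symmetric polynomial. This is possible because the other terms of $v(B_y)$ are smaller by a factor $O(1/T_0)$. Below, all entries of the tuples $y$ and $z$ are less than $-T_0$.

Define
$$\lambda_F(y)=\frac{F(B_y)}{v(B_y)},\qquad \rho(y)=\frac{v(XB_y)}{v(B_y)},\qquad \Theta_F(y)=F\big((X-\rho(y))B_y\big),$$
$$\Delta_F(y)=F(B_y)v(XB_y)-F(XB_y)v(B_y).$$
The first three require $y$ to have length at least $c$. In that case $\Delta_F(y)=-v(B_y)\Theta_F(y)$. Also $\rho(y)>-T_0$, because $v((X+T_0)B_y)>0$. All four functions are symmetric in the entries of $y$.

With $w=F-\lambda_F(y)v$, direct calculation gives
$$\Delta_F(y\setminus i)=F(B_{y\setminus i})v(B_y)-F(B_y)v(B_{y\setminus i})=v(B_y)\,w(B_{y\setminus i}),\tag{6}$$
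$$\frac{\partial\lambda_F}{\partial y_i}=-\frac{\Delta_F(y\setminus i)}{v(B_y)^2},\qquad \frac{\partial\Theta_F}{\partial y_i}=(\rho(y)-y_i)\frac{\Delta_F(y\setminus i)}{v(B_y)}.\tag{7}$$
Since $\Delta_F(y\setminus i)$ does not involve $y_i$, *the functions $\lambda_F$ and $\Theta_F$ are monotone in each entry, in opposite directions.*

If $F((X-q)B_z)=0$, then
$$F(B_{z,a})=(q-a)F(B_z),\qquad \Delta_F(z)=F(B_z)\,v((X-q)B_z).\tag{8}$$

Fix $N>1$. In the next two statements, $z\in\mathrm{Conf}_{j-1}$, $z_{j-1}<a<q$ and $y=(z,a)$.

**(M$_j$)** *There is $T>2T_0$ such that, if $a\le-T$, $F\in S_j(z,q)$, $\lambda_F(y)<N$ and $\Delta_F(z)\ge0$, then $\Delta_F(y\setminus i)\ge0$ for all $i$.*

**(K$_j$)** *There is $T>2T_0$ such that, if $a\le-T$, no $G\in S_{j+1}^\infty(z,q)$ satisfies $\lambda_G(y)<N$, $\Delta_G(z)>0$ and $\Theta_G(y)>0$.*

**Proposition 5.1.** *(M$_j$) holds for $\max(c,1)\le j\le n$.*

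We first record a consequence, used both in the induction and in §6. It says that semistable classes of bounded relative size can cross the phase of $v$ in only one direction.

**Lemma 5.2.** *Assume (M$_j$), with $j>c$ and constant $T$. Let $F\in S_j(z,\rho(z))$, with all $z_i<-T$ and $\lambda_F(z)<N$. Then $\partial\Theta_F(z)/\partial z_i\le0$ for all $i$. If all these derivatives vanish, then $F$ is proportional to $v$ in $\Lambda_j$.*

*Proof.* Take $a=-T$. The form $w=F-\lambda_F(z)v$ kills $B_z$ and $XB_z$. So $\lambda_F(y)=\lambda_F(z)$ and $\Delta_F(z)=0$. By (M$_j$) and (6),
$$0\le w(B_{y\setminus i})=(z_i-a)\,w(B_{z\setminus i}).$$
Now apply (6) and (7) to $z$. If all the derivatives vanish, then $w$ kills the basis consisting of the $B_{z\setminus i}$, $B_z$ and $XB_z$. ∎

### 5.1. The base case

(M$_1$) is tautological. For $i<j$, the polynomial $B_{y\setminus i}$ is a convex combination of $B_z$ and $(X-q)B_{z\setminus i}$. So (S1) gives
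$$F(B_{y\setminus i})\ge0.\tag{9}$$
If $j=c$, then $v(B_{y\setminus i})=0$, and (M$_c$) follows from (6) and (9).

### 5.2. (M$_j$) implies (K$_j$) for $j<n$

Let $T$ be the constant of (M$_j$). Suppose $G$ is a counterexample to (K$_j$) with $a\le-T'$, where $T'>T+j$. We will bound $T'$.

Put $y(s)=(-s-j+1,\dots,-s)$. Move $y$ along a segment to $y(T'-j)$, and then along $y(s)$ as $s$ decreases to $T$. Every coordinate has positive velocity. We slide $G$ along this path.

By Lemma 4.2, every class $G\in S^\infty_{j+1}(z,q)$ satisfies
$$\Theta_G(y)\le(q-a)(q-\rho(y))\,G(B_z).\tag{10}$$
So, while $\Theta_G(y)>0$, we have $G(B_z)>0$ and $q$ cannot enter $[a,\rho(y)]$. Thus $q$ is nonincreasing and stays above $-T_0$.

At a break, all summands have $\lambda(y)\ge0$ by (8). Those with $\lambda(y)=0$ have $\Theta(y)\le0$ by (10). Choose a summand with $\lambda(y)>0$ maximizing $\Theta(y)/\lambda(y)$. Then $\lambda$ does not increase and $\Theta/\lambda$ does not decrease. By (8), $\Delta_G(z)$ stays positive.

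Between breaks, (M$_j$) applies to the restriction of $G$ as long as $\Delta_G(z)\ge0$. By (7), $\lambda_G(y)$ is then nonincreasing and $\Theta_G(y)$ is nondecreasing.

We check that $\Delta_G(z)$ never reaches $0$. For $j=c$ this follows from (8). For $j>c$, consider a first time at which it does, with $G$ the class used just before. Then $\Theta_G(z)$ reaches $0$ from below, so $G$ is not proportional to $v$ in $\Lambda_j$. At that time $\lambda_G(z)=\lambda_G(y)<N$. Lemma 5.2 says that $\Theta_G(z)$ has strictly negative derivative there, a contradiction.

The slide therefore reaches $y(T)$.

Next we use integrality on the second segment. Put $w=G-\lambda_G(y)v$ and $\eta=\sum_i w(B_{y\setminus i})$. Each summand is nonnegative by (M$_j$). The $B_{y\setminus i}$ and $B_y$ are fixed polynomials in $X+s$, and $w(B_y)=0$. Hence
$$|w((X+s)^k)|\le K\eta\qquad(0\le k\le j),$$
with $K$ depending only on $j$.

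The integral class $G^\circ=v(X^c)G-G(X^c)v$ is nonzero in $\Lambda_j$, since $\Delta_G(z)>0$. Let $k$ be least with $G^\circ(X^k)\ne0$. Then $k\ne c$, and there are two cases.

- If $k<c$, then $w((X+s)^k)=G(X^k)$ is a nonzero integer. So $\eta\ge1/K$.
- If $k>c$, choose $r$ so that $v$ kills $f=(X+s)^k-r(X+s)^{k-1}$. Then $r=O(s)$, and $v(X^c)w(f)=G^\circ(X^k)$ is a nonzero integer.

In both cases $\eta\ge\delta/s$, where $\delta>0$ depends only on $v$ and $j$.

If $j=c$, only the first case occurs. By (7), $\lambda_G(y)$ decreases at rate at least $1/(Kv(X^c))$. It stays in $(0,N)$, so $T'$ is bounded.

If $j>c$, then by (7), $\Theta_G(y)$ increases between breaks at rate at least $(s-T_0)\eta\ge\delta/2$. So at the end of the slide,
$$\frac{\delta(T'-j-T)}{2N}\le\frac{\Theta_G(y)}{\lambda_G(y)}\le(\rho(z)-\rho(y))\,v(B_y).$$
The last inequality uses (8), (10) and $q<\rho(z)$. Its right side is evaluated at $y(T)$, so it does not depend on $T'$. Again $T'$ is bounded. ∎

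### 5.3. (K$_{j-1}$) implies (M$_j$) for $j>\max(c,1)$

Take $T$ from (K$_{j-1}$). We prove the following by induction on $i=1,\dots,j-1$.

**(M$_{j,i}$)** *If $a\le-T$ and $z_{j-1}<a<q\le\rho(z)$, then no $F\in S_j(z,q)$ has $\lambda_F(y\setminus i)<N$ and $\Theta_F(y\setminus i)>0$.*

These statements imply (M$_j$). If $F(B_z)=0$, use (6), (8) and (9). Otherwise $\Delta_F(z)\ge0$ means $q\le\rho(z)$. By (6), $\Delta_F(y\setminus i)<0$ would then give both $\Theta_F(y\setminus i)>0$ and $\lambda_F(y\setminus i)<\lambda_F(y)<N$.

We will use one observation twice. The tuple $y\setminus i$ is obtained from $z$ by raising $z_i$ to $a$. So (7) gives:

(∗) *If $\Theta_G(z)\le0<\Theta_G(y\setminus i)$, then $\Delta_G(z\setminus i)>0$, and $\Theta_G(z)$ remains $\le0$ when $z_i$ decreases.*

**The case $i=1$.** Let $F$ be a counterexample. Put $y'=y\setminus1$ and $D=B_{z\setminus1}$. Slide $p=z_1$ to $-\infty$, keeping the other $z_k$ fixed.

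By (S1), each $G\in S_j(z,q)$ satisfies $G(Df)=\beta f(q)-\alpha f(p)$ for $\deg f\le2$, with $\alpha,\beta\ge0$. Thus
$$G(D)=\beta-\alpha,\qquad G(B_{y'})=\beta(q-a)+\alpha(a-p),$$
$$\Theta_G(y')=\beta(q-a)(q-\rho(y'))-\alpha(a-p)(\rho(y')-p).$$
In particular, $\Theta_G(y')>0$ forces $\beta>0$, that is, $G(B_z)>0$.

At a break, choose a summand with $\beta>0$ and $\alpha/\beta$ minimal. Then $\Theta_G(y')$ stays positive, $\lambda_G(y')$ does not increase, and $G(D)/G(B_{y'})$ does not decrease. Between breaks these quantities are constant.

By (∗), we keep $q\le\rho(z)$ and $\Delta_G(z\setminus1)>0$ throughout. For the initial class, (6) then gives $F(D)>0$. Therefore
$$q-a\le G(B_{y'})/G(D)\le F(B_{y'})/F(D).$$
So $q$ increases to a finite limit $q_\infty$, and there are finitely many breaks. The final class lies in $S_j^\infty(z\setminus1,q_\infty)$ and contradicts (K$_{j-1}$).

**The case $i>1$.** Let $F$ be a counterexample. Write $y^\zeta$ for $y$ with the two entries $z_{i-1},z_i$ replaced by the single entry $\zeta$. Thus $y^{z_{i-1}}=y\setminus i$ and $y^{z_i}=y\setminus(i-1)$.

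Fix $\zeta\in(z_{i-1},z_i)$ so close to $z_{i-1}$ that $\lambda_F(y^\zeta)<N$ and $\Theta_F(y^\zeta)>0$. Slide $z_i$ down to $\zeta$.

Put $D=B_z/((X-z_{i-1})(X-z_i))$. By (S1), each $G\in S_j(z,q)$ satisfies
$$G(Df)=\beta f(q)-\alpha f(z_i)+\gamma f(z_{i-1})\quad(\deg f\le3),\qquad\alpha,\beta,\gamma\ge0 .$$
Taking $f=(X-\zeta)(X-a)$ shows that $\lambda_G(y^\zeta)\ge0$. Multiplying this $f$ by $X-\rho(y^\zeta)$ shows that $\Theta_G(y^\zeta)>0$ forces $\beta>0$. At a break, choose any summand with $\Theta_G(y^\zeta)>0$. The bound $\lambda_G(y^\zeta)<N$ persists.

We check that $q\le\rho(z)$ persists too. Suppose it holds when a class $G$ is chosen. If $\Theta_G(y^\xi)$ were nondecreasing in $\xi$, then $\lambda_G(y^\xi)$ would be nonincreasing, and taking $\xi=z_i$ would contradict (M$_{j,i-1}$). So $\Theta_G(y^\xi)$ is decreasing in $\xi$, and $\Theta_G(y\setminus i)>0$. By (∗), $q\le\rho(z)$ holds until the next break.

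The slide thus reaches $z_i=\zeta$. There $y^\zeta=y\setminus(i-1)$, contradicting (M$_{j,i-1}$). This completes the proof of Proposition 5.1. ∎

## 6. Proofs of the main results

### 6.1. Euler stability belongs to the family

Put $b(X)=\binom{X+n}{n}$ and $W_t=b'(X+t)+ib(X+t)$, so that $F(W_t)=Z_t(F)$. This polynomial is admissible. Choose the branch with $\arg W_t(-t-k)=\pi(1-k)$ for $1\le k\le n$.

By Theorem B, $\mathcal O(-\lceil t\rceil-k)$ has phase in $(-k,1-k]$ for $0\le k\le n$. So $\mathcal A_t\subset\mathcal P_{W_t}(0,1]$. Nested hearts are equal, so $\sigma_t=\sigma_{W_t}$.

Let $d\ge1$, and let $t$ be large. Then $Z_t(v)$ has phase $\phi_t\in(0,\tfrac12)$, and
$$\mathcal P_{W_t}(\phi_t)=\mathcal C_{x(t)},\qquad x(t)=\big(z(t),\rho(z(t))\big).$$
Here $z_i(t)+t$ is the root of $b'-(P'(t)/P(t))\,b$ in $(-n-1+i,-n+i)$. It is an analytic function of $P'(t)/P(t)$ near $0$. Hence $z_i(t)\to-\infty$ and $z_i'(t)\to-1$.

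Suppose $G\in S_n(x(t))$ and $P_G(t)\le P(t)$. Modulo $B_x$, the polynomial $b(X+t)$ is a positive combination of the $B_{x\setminus i}$, because the roots interlace. The coefficient of $B_z$ is $b(\rho+t)/B_z(\rho)\ge(t-T_0)/n!$. So $G(B_z)=O(t^{d-1})$, while $v(B_z)$ is comparable to $t^{d-1}$. Thus there is $N>1$, depending only on $v$, such that
$$\lambda_G(z(t))<N\quad\text{for all large }t\text{ and all such }G.\tag{11}$$

We use three elementary facts.

- A coherent sheaf lies in $\mathcal A_t$ for $t\gg0$, by Beilinson's resolution and Serre vanishing.
- An object $E$ lying in $\mathcal A_t$ for all large $t$ is a sheaf, since $R\Gamma(E(m))$ is concentrated in degree $0$ for $m\gg0$.
- A sheaf $E$ is Gieseker semistable if and only if $P_{E'}/P_E$ is eventually nondecreasing for every nonzero subsheaf $E'$. Equivalently, each $E'$ satisfies $\arg Z_t(E')\le\arg Z_t(E)$ for $t\gg0$.

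### 6.2. Proof of Theorem C

Take $N$ from (11), and then $T$ from (M$_n$). Let $\Omega\subset\mathrm{Conf}_{n-1}$ be the convex set where all $z_i<-T$. For $z\in\Omega$, write $\mathcal C(z)=\mathcal C_{(z,\rho(z))}$. These are the categories in the theorem.

**There are no walls in $\Omega$.** Let $E\in\mathcal C(z)$ have class $\lambda v$ with $0<\lambda\le1$, and let $F_k$ be its stable factors. The numbers $\lambda_{F_k}(z)$ are nonnegative with sum $\lambda$, so Lemma 5.2 applies to each $F_k$. Since $\sum_k\Theta_{F_k}=\lambda\Theta_v\equiv0$, all the derivatives in that lemma vanish. So every $F_k$ is proportional to $v$.

It follows that the closed set $\{z:E\in\mathcal C(z)\}$ is also open. It is therefore all of $\Omega$. Taking $z=z(t)$, we see that $E$ is $\sigma_t$-semistable in $\mathcal A_t$ for all large $t$. Hence $E$ is a Gieseker semistable sheaf.

The same applies to all subobjects and quotients of $E$ in $\mathcal C(z)$. Conversely, a subsheaf of $E$ with the same reduced Hilbert polynomial lies in $\mathcal C(z(t))$ for large $t$, and so does its quotient. They therefore lie in every $\mathcal C(z)$. So the Jordan–Hölder filtrations agree.

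**Every Gieseker semistable sheaf occurs.** Let $E$ be one, of class $v$. Choose $t_1$ so that, for $t\ge t_1$, we have $E\in\mathcal A_t$, $z(t)\in\Omega$, $z_i'(t)<0$, and (11). Suppose $E$ is $\sigma_{t_1}$-unstable, and let $F\subset E$ be its first HN factor.

The generators show that $\mathcal A_m\subset\langle\mathcal A_{m+1}[1],\mathcal A_{m+1}\rangle$. Hence $\mathcal P_{W_s}(>0)\subset\mathcal P_{W_t}(>0)$ for $s\le t$. For $t\ge t_1$, the map $F\to E$ therefore factors through $\mathcal H^0_{\mathcal A_t}(F)$. Let $I_t\ne0$ be the image of this object in $E$, taken in $\mathcal A_t$. For $t_1\le s\le t$, the object $I_t$ is a quotient of $\mathcal H^0_{\mathcal A_t}(I_s)$.

We claim that all $\sigma_t$-HN phases of $I_t$ exceed $\phi_t$. This holds at $t_1$. If it holds at $s$, then it holds on some interval $[s,s+\epsilon)$, by continuity and the preceding quotient. So if it ever fails, there is a first time $t>t_1$ at which it fails.

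For $s$ slightly less than $t$, we have $\mathcal A_s=\mathcal A_t$ and $I_s=I_t$. By continuity, the last $\sigma_t$-HN factor $G$ of $I_t$ has phase exactly $\phi_t$. Since $G$ is a quotient of $I_s$, its $Z_s$-phase exceeds $\phi_s$. Thus
$$\Theta_G(z(t))=0,\qquad \Theta_G(z(s))>0\quad\text{for }s\text{ slightly less than }t.$$
In particular, $G$ is not proportional to $v$. But $G$ is a subquotient of $E$ in $\mathcal A_t$, so (11) applies. Lemma 5.2 gives $\frac{d}{ds}\Theta_G(z(s))>0$ at $s=t$. This contradiction proves the claim.

For $t\gg0$, the object $I_t$ is the fixed image sheaf of $\mathcal H^0(F)\to E$. By the claim, this subsheaf Gieseker-destabilizes $E$, a contradiction. So $E\in\mathcal C(z(t_1))$, and hence $E\in\mathcal C(z)$ for all $z\in\Omega$. ∎

### 6.3. Proof of Theorem A

For $d\ge1$, combine §6.1 with Theorem C.

For $d=0$, let $\xi$ run over the roots of $b'$. For all $\tau_\xi\ge0$, the polynomial
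$$b'+i\Big(b-\sum_\xi\tau_\xi\,\frac{b'}{X-\xi}\Big)\tag{12}$$
is admissible. Indeed, its roots solve $b/b'-\sum\tau_\xi/(X-\xi)=i$, and the imaginary part of the left side has the sign of $\operatorname{Im}X$.

Replace $X$ by $X+t$ in (12). The real part is independent of the $\tau_\xi$, so $\mathcal P(\tfrac12)$ is too. Hence each stable factor $G$ of a $\sigma_t$-semistable object of class $v$ satisfies $G\big(b'(X+t)/(X+t-\xi)\big)\le0$. These values sum to zero over the factors, so they all vanish. Since $G$ also kills $b'(X+t)$, it is proportional to $v$.

So there are no walls in $t$. The semistable objects and their stable factors are therefore zero-dimensional sheaves. Conversely, such sheaves are semistable by Theorem B. ∎

### 6.4. Proof of Corollary D

By construction, Li's stability condition on $\mathbb P^n$ is $\sigma_W$ for $W=-(X-w)^n/n!$. The branch is $\arg W=\pi+n\arg(X-w)$, with $\arg(X-w)\in(-\pi,0)$.

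Put $\alpha=\pi-\theta<\pi/n$. As $r\to\infty$, the argument of $v(W)$ tends to $\pi-d\alpha\in(0,\pi)$. For large $r$, (1) therefore holds at the phase of $v$, with
$$\arg(x_{n-k}-w)\longrightarrow-\frac{d\alpha+k\pi}{n}\in(-\pi,0)\qquad(0\le k<n).$$
For $k\ge1$, this limit is less than $-\alpha=\arg(-w)$. So $x_1,\dots,x_{n-1}\to-\infty$, and Theorem C applies on $\mathbb P^n$.

By definition, an object on $V$ is semistable of a given phase exactly when its pushforward is. The assertion about stability follows because the Jordan–Hölder filtrations agree. ∎

### 6.5. Proof of Corollary E

Put $\tau=t+\chi/e$. The polynomial $W=\big(b'+i(b-\tfrac{u^2}{2}b'')\big)(X+t)$ is admissible by (12). Up to a rotation, Mu's $\sigma_{t,u}$ equals $\sigma_W$. Indeed, both families are continuous with the same charges, and they agree at $u=0$ by [Mu, §3.2].

The slice containing the semistable objects of class $v$ is $\mathcal C_x$, where, with $Y=X+t+2$,
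$$B_x=6\big(b-\tau b'-\tfrac{u^2}{2}b''\big)(X+t)=Y^3-3\tau Y^2-(1+3u^2)Y+\tau .$$
The gaps $g_i=x_{i+1}-x_i$ satisfy
$$g_1^2+g_1g_2+g_2^2=9\tau^2+9u^2+3>12e^2,$$
so $\max g_i>2e$.

The operator $1-\tau\partial-\tfrac{u^2}{2}\partial^2$ is a product of two operators $1-\nu\partial$ with $\nu$ real. By a classical theorem of M. Riesz, these do not decrease the minimal gap between roots. So $\min g_i\ge1$.

A stable factor $F$ of an object of class $\lambda v$, $0<\lambda\le1$, satisfies $0\le F(B_{x\setminus i})\le v(B_{x\setminus i})=2e$. Lagrange interpolation gives
$$|F(1)|\le\frac{2e}{g_1g_2}<1,\qquad |F(X-x_2)|\le\frac{2e}{g_1+g_2}<1 .$$
By integrality, $F(1)=F(X)=0$. Since also $F(B_x)=0$, the class $F$ is proportional to $v$.

So there are no walls in the connected region $\tau^2+u^2\ge4e^2/3$. This region contains $(t,0)$ for $t\gg0$, and Theorem A finishes the proof. ∎
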